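\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{The optimal form of the abstract Cwikel estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Cwikel estimates bound the singular values of the operator $M_fg(-i\nabla)$ on $L_2(\bbR^d)$ in terms of the distributions of $f$ and $g$. Cwikel \cite{Cwikel} treated the weak Schatten ideals, and Weidl \cite{Weidl} found a version in which $f$ and $g$ enter only through $f\otimes g$. Levitina, Sukochev and Zanin \cite{LSZ} then showed that such bounds follow from a Hilbert--Schmidt estimate alone. Let $(\cA_1,\tau_1)$ and $(\cA_2,\tau_2)$ be semifinite von Neumann algebras with representations $\pi_1,\pi_2$ on a Hilbert space $\cH$, and suppose that
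\begin{equation}\label{hyp}
\|\pi_1(x)\pi_2(y)\|_2\leq\|x\|_2\|y\|_2,\qquad x\in\mathcal L_2(\cA_1),\ y\in\mathcal L_2(\cA_2).
\end{equation}
Their main result \cite[Theorem 1.1]{LSZ} is the submajorisation
\begin{equation}\label{lsz}
\mu^2(\pi_1(x)\pi_2(y))\prec\prec532\,\mu^2(x\otimes y),\qquad x\otimes y\in\mathcal L_2+\mathcal L_\infty,
\end{equation}
where $\mu$ is the singular value function.

Good constants in Cwikel's estimate were obtained in \cite{Frank,HKRV,CR}, and the method of \cite{HKRV} has been applied in a noncommutative setting in \cite{LZ}. However, \eqref{lsz} loses more than a constant. Its right hand side measures $\mu^2(x)\otimes\mu^2(y)$ on arbitrary sets of given area, including sets too thin to carry a state in the sense of the uncertainty principle. In this paper we find a majorant which has the correct size for every pair $\mu(x),\mu(y)$, and we determine the best constants for it.

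A \emph{cell} is a product $I\times J$ of two intervals in $(0,\infty)$ with $|I|\,|J|\leq1$. For $n\geq1$ we set
$$R_n(x,y)=\sup\sum_{j=1}^n\iint_{Q_j}\mu^2(s,x)\mu^2(t,y)\,ds\,dt,\qquad
\Sigma_n(T)=\sum_{k=0}^{n-1}\mu^2(k,T),$$
where the supremum is over pairwise disjoint cells $Q_1,\dots,Q_n$. Our main result is the following.

\begin{theorem}\label{thm_main}
Assume \eqref{hyp}, and let $x,y$ be measurable operators with $R_1(x,y)<\infty$. Then $\pi_1(x)\pi_2(y)$ is bounded and
$$\Sigma_n(\pi_1(x)\pi_2(y))\leq4R_n(x,y),\qquad n\geq1.$$
The constant $4$ is best possible for each $n$, already for the operators $M_fg(-i\nabla)$ in any fixed dimension $d$.
\end{theorem}

Directly from the definition,
$$R_1(x,y)=\sup_{r>0}\int_0^r\mu^2(x)\int_0^{1/r}\mu^2(y),\qquad
R_n(x,y)\leq\min\Big\{nR_1(x,y),\int_0^n\mu^2(x\otimes y)\Big\}.$$
Thus Theorem \ref{thm_main} contains \eqref{lsz}, and it applies to more pairs. For example, if $\mu(t,x)=\mu(t,y)=t^{-1/p}$ with $p>2$, then $R_1(x,y)=(1-2/p)^{-2}$, while $x\otimes y$ is not even $\tau_1\otimes\tau_2$-measurable. The next theorem shows that the majorant cannot be reduced further.

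\begin{theorem}\label{thm_converse}
Let $a,b\geq0$ be decreasing functions on $(0,\infty)$ with $R_1(a,b)<\infty$, and let $\cA_1=\cA_2=L_\infty(0,\infty)$.
\begin{enumerate}[(i)]
\item With the supremum taken over all $\pi_1,\pi_2$ satisfying \eqref{hyp},
$$R_n(a,b)\leq\sup\Sigma_n(\pi_1(a)\pi_2(b))\leq4R_n(a,b),\qquad n\geq1.$$
\item Let $\gamma_1\geq\gamma_2\geq\dots\geq0$ satisfy $6\sum_{j\leq n}\gamma_j^2\leq R_n(a,b)$ for all $n$. Then there are $\pi_1,\pi_2$ satisfying \eqref{hyp} such that $\mu(n-1,\pi_1(a)\pi_2(b))\geq\gamma_n$ for all $n$.
\end{enumerate}
\end{theorem}

The first inequality in (i) is an equality for $a=\chi_{(0,1)}$, $b=\chi_{(0,n)}$. In \cite{LSZ}, estimate \eqref{lsz} is applied to interpolation spaces for $(L_2,L_\infty)$. Theorems \ref{thm_main} and \ref{thm_converse}(ii) immediately give a necessary and sufficient condition for an arbitrary ideal.

\begin{corollary}
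Let $E$ be the sequence space of a two-sided ideal in $\cB(\ell_2)$, and let $a,b$ be as above. The following are equivalent.
\begin{enumerate}[(i)]
\item $\mu(\pi_1(x)\pi_2(y))\in E$ whenever \eqref{hyp} holds, $\mu(x)=a$ and $\mu(y)=b$.
\item $E$ contains every decreasing sequence $\gamma\geq0$ with $\sum_{j\leq n}\gamma_j^2\leq R_n(a,b)$ for all $n$.
\end{enumerate}
\end{corollary}

We now comment on related work. For the Fourier transform, the bound $\Sigma_1\leq CR_1$ is the $L_2$ case of the weighted inequality of Heinig, Jurkat--Sampson and Muckenhoupt \cite{Heinig,JS,M83}; see also \cite{BH,ST}. These results concern only the operator norm. The constant $4$ is familiar from the weighted Hardy inequality \cite{M72}, and counting states by boxes of unit volume is the principle described in \cite{Fefferman}. As in \cite{Rumin,Frank}, we test the operator against a projection of rank $n$. Lemma \ref{lem_operator} below plays the role of the Jodeit--Torchinsky inequality \cite{JT}. The cells are then chosen at random by systematic sampling \cite{Madow}. The sharp constant comes from an explicit choice of weights, and from Proposition \ref{prop_cells}, which shows that passing to $n$ disjoint cells costs nothing.

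If one keeps the larger majorant of \eqref{lsz}, a smaller constant is possible. The splitting used in \cite{HKRV}, with the cut-off $\min\{t,t^{-1}\}$, leads to the constant $2$. A different argument gives $e/(e-1)<1.582$.

\begin{theorem}\label{thm_const}
Assume \eqref{hyp}. If $x\otimes y\in\mathcal L_2+\mathcal L_\infty$, then
$$\mu^2(\pi_1(x)\pi_2(y))\prec\prec\frac{e}{e-1}\,\mu^2(x\otimes y).$$
\end{theorem}

We do not determine the best constant in this last inequality. It is at least $4/3$ (Remark \ref{rem_43}).

\section{Preliminaries}

For $\tau$-measurable operators and their singular value functions we refer to \cite{FK}. All traces are faithful, normal and semifinite. Representations are normal, but need not be unital (see Remark \ref{rem_unital}). They extend to measurable operators through the polar decomposition and the spectral theorem. We call $\pi_1(x)\pi_2(y)$ bounded if it is defined and bounded on $\dom\pi_2(y)$, and we then identify it with its closure. The words increasing and decreasing are used in the weak sense.

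For decreasing functions, $f\prec\prec g$ means that $\int_0^tf\leq\int_0^tg$ for all $t>0$. If $f=\mu^2(T)$ with $T\in\cB(\cH)$, it suffices to check integer $t$, since the left hand side is affine between integers and the right hand side is concave. We recall that $\mu(x\otimes y)=\mu(\mu(x)\otimes\mu(y))$, and that for a function $h\geq0$ on a measure space
\begin{equation}\label{top}
\int_0^t\mu(h)=\inf_{c>0}\Big(tc+\int(h-c)_+\Big).
\end{equation}
We also use Ky Fan's formula
\begin{equation}\label{kyfan}
\Sigma_n(T)=\sup\{\|TF\|_2^2:\ F\text{ is a projection of rank at most }n\}.
\end{equation}

An operator is \emph{simple} if it is a finite combination, with positive coefficients, of pairwise orthogonal projections of finite trace.

\begin{lemma}\label{lem_simple}
Suppose that $\Sigma_n(\pi_1(x')\pi_2(y'))\leq C<\infty$ for all simple $x',y'$ with $\mu(x')\leq\mu(x)$ and $\mu(y')\leq\mu(y)$. Then $\pi_1(x)\pi_2(y)$ is bounded and $\Sigma_n(\pi_1(x)\pi_2(y))\leq C$.
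\end{lemma}
\begin{proof}
Writing $x=u|x|$ and $y=|y^*|u'$, we may assume that $x,y\geq0$. Approximate $x$ from below by step functions of $x$, and their spectral projections by subprojections of finite trace. By normality we obtain a net of simple $x_i$ with $\mu(x_i)\leq\mu(x)$ and $\pi_1(x_i)\eta\to\pi_1(x)\eta$ for $\eta\in\dom\pi_1(x)$. Choose $y_j$ in the same way. The bounded net $\pi_1(x_i)\pi_2(y_j)$ converges weakly to an operator $T$ such that $\langle T\xi,\eta\rangle=\langle\pi_2(y)\xi,\pi_1(x)\eta\rangle$ on the domains. Since $\pi_1(x)$ is self-adjoint, $T=\pi_1(x)\pi_2(y)$ on $\dom\pi_2(y)$. By \eqref{kyfan}, $\Sigma_n$ is weakly lower semicontinuous.
\end{proof}

\section{The abstract Cwikel estimate with cells}

This section contains the proof of the inequality in Theorem \ref{thm_main}. We assume \eqref{hyp} and fix a nonzero simple operator
$$y=\sum_{k=1}^l\beta_k^{1/2}q_k,\qquad\beta_1>\dots>\beta_l>0,\qquad t_k=\tau_2(q_1+\dots+q_k).$$

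\subsection{Weights}
Put $\bar v=\|y\|_2^2$. For $v\in[0,\bar v]$ define $\beta(v)\in[0,\beta_1]$ by $\tau_2((y^2-\beta(v))_+)=v$. Let $0=v_1<\dots<v_l$ be given by $\beta(v_k)=\beta_k$, and let $v_{l+1}=\bar v$. Set
$$w(v)=\frac1{t_k},\qquad Y(v)=\int_0^{t_k}\mu^2(y),\qquad v_k\leq v<v_{k+1}.$$
Then $w$ decreases, $Y$ increases, and
\begin{equation}\label{beta}
\beta(v)=(Y(v)-v)w(v),\qquad\beta'=-w.
\end{equation}
In particular, $Y(v)>v$ on $[0,\bar v)$. Here and below derivatives are taken away from the points $v_k$. Let
$$\zeta(v)=\exp\Big(-\int_0^v\frac{dz}{Y(z)+z}\Big),\qquad G=\beta\zeta.$$
By \eqref{beta}, the function $\beta/\zeta$ decreases, and
\begin{equation}\label{G}
G'=2Yw\zeta',\qquad(2v\zeta)'=-G'/w,\qquad G(\bar v)=0.
\end{equation}
We define weights $\kappa_k$ on $[0,\bar v]$ and measures $\nu_k$ on $(0,\bar v)$ by
$$\kappa_k(v)=\begin{cases}\beta_k/\beta(v),&v\leq v_k,\\ \zeta(v)/\zeta(v_k),&v\geq v_k,\end{cases}
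\qquad d\nu_k=\frac12|\kappa_k'(v)|\,dv.$$
The function $\kappa_k$ increases to $\kappa_k(v_k)=1$ and then decreases, so $\nu_k$ has mass at most $1$.

\begin{lemma}\label{lem_weights}
Let $0\leq z\leq v<\bar v$ and $c>0$. Then
\begin{enumerate}[(i)]
\item $\int_0^vY\,d\nu_k=\frac12v\kappa_k(v)$;
\item $\nu_k(0,z)\leq1-\kappa_k(v)+\frac12\kappa_k(z)$;
\item $\int_0^v(Y-c)_+\,d\nu_k\geq\frac12\kappa_k(v)(\sqrt v-\sqrt c)_+^2$;
\item $(Y(v)+v)\,\nu_k(z,v)\geq\frac12\kappa_k(v)(v-z)$;
\item $|\kappa_k'|\geq\kappa_k(v)|\zeta'|/\zeta(v)$ on $(v,\bar v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\kappa_k'=\kappa_k/(Y-v)$ for $v<v_k$ and $\kappa_k'=-\kappa_k/(Y+v)$ for $v>v_k$. In both cases $(v\kappa_k)'=Y|\kappa_k'|$, which gives (i). Also $|\kappa_k'|\geq\kappa_k|\zeta'|/\zeta$ and $\kappa_k/\zeta$ increases, which gives (v).

If $z\leq v_k$, then $\nu_k(0,z)\leq\frac12\kappa_k(z)$. Otherwise $\nu_k(0,z)\leq1-\frac12\kappa_k(z)$ and $\kappa_k(z)\geq\kappa_k(v)$. This proves (ii).

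For (iii), let $c<v$. Since $Y(z)\geq z$, the function $\sqrt z\,\kappa_k(z)$ increases and $(Y(z)-c)_+\geq Y(z)(1-c/z)_+$. By (i) and integration by parts, the integral in (iii) is at least
$$\frac12\int_c^v\big(v\kappa_k(v)-z\kappa_k(z)\big)\frac{c\,dz}{z^2}
\geq\frac{\kappa_k(v)}2\int_c^v(v-\sqrt{vz})\frac{c\,dz}{z^2}
=\frac{\kappa_k(v)}2(\sqrt v-\sqrt c)^2.$$

Finally, let $z'=\min\{v,v_k\}$. On $(z',v)$ the density of $\nu_k$ is at least $\frac12\kappa_k(v)/(Y(v)+v)$. If $z<z'$, then (i) gives
$$2Y(v)\nu_k(z,z')\geq z'\kappa_k(z')-z\kappa_k(z)\geq(z'-z)\kappa_k(z')\geq(z'-z)\kappa_k(v).$$
These two bounds imply (iv).
\end{proof}

For $\sigma\in[0,\infty)^l$ we write $|\sigma|=\sum_k\sigma_k$ and
$$\nu_\sigma=\sum_k\sigma_k\nu_k,\quad N_\sigma=\sum_k\sigma_k\kappa_k,\quad
S_\sigma(v)=\max\{N_{\sigma'}(v):0\leq\sigma'\leq\sigma,\ |\sigma'|\leq1\}.$$
The function $S_\sigma$ is continuous, and $S_\sigma\leq\min\{1,N_\sigma\}$.

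\begin{lemma}\label{lem_operator}
Let $F$ be a finite rank projection on $\cH$ and let $\sigma_k=\tr(F\pi_2(q_k))$. If $p\in\cA_1$ is a projection with $\tau_1(p)=r<\infty$, then
$$\|\pi_1(p)\pi_2(y)F\|_2^2\leq\beta(v)N_\sigma(v)+2rvS_\sigma(v),\qquad0\leq v\leq\bar v.$$
\end{lemma}
\begin{proof}
We have $\beta_k/\kappa_k(v)=\beta(v)+h_k$, where $h_k=(G(v_k)-G(v))_+/\zeta(v)$. By \eqref{G},
$$\sum_kh_k\tau_2(q_k)=-\frac1{\zeta(v)}\int_0^v\frac{G'}w=2v.$$
Choose an orthonormal basis $\{\xi_j\}$ of $F\cH$ such that $\pi_1(p)\pi_2(y)\xi_j=s_j\eta_j$ with $s_j\geq0$ and pairwise orthogonal $\eta_j\in\pi_1(p)\cH$. Here $\|\eta_j\|=1$ if $s_j>0$, and $\eta_j=0$ otherwise. Put $n_j=\sum_k\kappa_k(v)\|\pi_2(q_k)\xi_j\|^2$. Then $\sum_jn_j=N_\sigma(v)$ and $n_j\leq S_\sigma(v)$. By the Cauchy--Schwarz inequality,
$$s_j^2=|\langle\pi_2(y)\xi_j,\eta_j\rangle|^2\leq n_j\Big(\beta(v)+\sum_kh_k\|\pi_2(q_k)\eta_j\|^2\Big).$$
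By \eqref{hyp}, $\sum_j\|\pi_2(q_k)\eta_j\|^2\leq r\tau_2(q_k)$. It remains to sum over $j$.
\end{proof}

\subsection{Random families of cells}
Let $\nu$ be a finite measure on $(0,\bar v)$ with an almost everywhere positive density. Fix $z\in[0,\bar v)$ and let $U$ be uniformly distributed on $(0,1)$. Call $v\in(0,\bar v)$ a \emph{mark} if the signed integral $\int_z^vd\nu$ belongs to $U+\mathbb Z$. The law of the set of marks does not depend on $z$, and the expected number of marks in a set is its $\nu$-measure. If $\nu$ has mass at most $n$, there are at most $n$ marks.

To each mark $v$ we attach a cell of width $w(v)$ and height $1/w(v)$. We stand these cells side by side on the $s$-axis, starting from $s=0$, in decreasing order of $v$. Let $\Omega$ be their union, and put
$$\cK_\nu(r)=\bbE\iint_{\Omega\cap\{s<r\}}\mu^2(t,y)\,ds\,dt,\qquad r\geq0.$$
The cell of $v$ contributes $Y(v)$ per unit of width. Hence $\cK_\nu$ is increasing and concave, with $\cK_\nu(0)=0$.

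For $u\geq0$, let $\psi_z(u)=w(v)$, where $v\in[z,\bar v)$ satisfies $\nu(z,v)=u$. For $0<u<1$, let $Z_z(u)=Y(v)$, where $v\in(0,z)$ satisfies $\nu(v,z)=1-u$. Both are defined to be zero if there is no such $v$. Then $\psi_z$ decreases and $Z_z$ increases. The marks after $z$ have total width $L_z(U)$, where
$$L_z(u)=\sum_{j\geq0}\psi_z(u+j),$$
and the last mark before $z$ contributes $Z_z(U)$ per unit of width. By \eqref{top},
\begin{equation}\label{V}
V_z(u):=\int_u^1Z_z=\inf_{c>0}\Big((1-u)c+\int_0^z(Y-c)_+\,d\nu\Big).
\end{equation}
The function $V_z$ is concave and $V_z(1)=0$. Cutting $\Omega$ into horizontal strips gives
$$\cK_\nu(r)=\sum_k\beta_k\tau_2(q_k)\,\bbE\min\{r,L_{v_k}(U)\}.$$
Since $w$ decreases, enlarging $\nu$ enlarges every $\psi_z$. Therefore
\begin{equation}\label{mono}
\tilde\nu\leq\nu\quad\Longrightarrow\quad\cK_{\tilde\nu}\leq\cK_\nu.
\end{equation}

\begin{proposition}\label{prop_cells}
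Let $\sigma\neq0$, $\nu=\nu_\sigma$, $0\leq v<\bar v$ and $\lambda=\frac12vS_\sigma(v)$. There is $r\geq0$ such that
\begin{equation}\label{goal}
\cK_\nu(r)-\lambda r\geq\tfrac14\beta(v)N_\sigma(v).
\end{equation}
\end{proposition}
\begin{proof}
Write $N=N_\sigma(v)$, $S=S_\sigma(v)\in(0,1]$ and $D=N-S$. Let $\beta_*,Y_*,w_*$ be the values of $\beta,Y,w$ at $v$. Let $\tilde\nu$ coincide with $\nu$ on $(0,v)$ and have density $N|\zeta'|/(2\zeta(v))$ on $(v,\bar v)$. By Lemma \ref{lem_weights}(v), $\tilde\nu\leq\nu$. By \eqref{G},
\begin{equation}\label{far}
\int_z^{\bar v}Yw\,d\tilde\nu=\frac{NG(z)}{4\zeta(v)}\quad(z\geq v),\qquad
\int_v^{\bar v}Yw\,d\tilde\nu=\frac{\beta_*N}4.
\end{equation}
Since $\cK_\nu(r)=\int Yw\,d\nu$ for large $r$, this settles the case $v=0$. Assume that $v>0$.

Write $\sigma=\sigma^1+\sigma^2$, where $\sigma^1$ attains the maximum defining $S$, and put $N_i=N_{\sigma^i}$. Thus $N_1(v)=S$ and $N_2(v)=D$. Apply parts (i) and (ii) of Lemma \ref{lem_weights} to $\sigma^1$, and part (iii) to $\sigma^2$. For $z\leq v$ and $c>0$ we obtain
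\begin{equation}\label{near}
\int_0^z(Y-c)_+\,d\nu\geq\frac z2N_1(z)-c\Big(1-S+\frac{N_1(z)}2\Big)+\frac{N_2(z)}2(\sqrt z-\sqrt c)_+^2.
\end{equation}
We shall use repeatedly that
\begin{equation}\label{harm}
\alpha\rho^2+\alpha'(1-\rho)^2\geq\frac{\alpha\alpha'}{\alpha+\alpha'},\qquad\alpha>0,\ \alpha'\geq0.
\end{equation}

\smallskip
\emph{Case 1: $N\leq\frac85S$.} We take $r=w_*$. By \eqref{mono} we may sample from $\tilde\nu$. Let $\psi,Z,V$ be the corresponding functions at the point $v$. Since $\tilde\nu(v,\bar v)\leq N/2<1$, there is at most one mark after $v$. Its cell has width $\psi(U)\leq w_*$, while the cell of any mark before $v$ has width at least $w_*$. Hence
$$\cK_{\tilde\nu}(w_*)\geq\frac{\beta_*N}4+\int_0^1(w_*-\psi)Z.$$
If $\tilde\nu(v,z)=u$, then $\beta(z)/\beta_*\leq\zeta(z)/\zeta(v)=1-2u/N$. By \eqref{far} and the inequality $\beta_*\leq Y_*w_*$,
$$\int_u^1\psi=\int_z^{\bar v}w\,d\tilde\nu\leq\frac{NG(z)}{4Y_*\zeta(v)}
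\leq\frac{w_*N}4\Big(1-\frac{2u}N\Big)^2=w_*\int_u^1\Big(1-\frac{2u'}N\Big)_+du'.$$
If there is no such $z$, the left hand side vanishes. As $Z$ is nonnegative and increasing, it follows that
$$\int_0^1(w_*-\psi)Z\geq w_*\int_0^1\min\Big\{1,\frac{2u}N\Big\}Z(u)\,du=\frac{2w_*}N\int_0^{N/2}V.$$
So it suffices to show that $\int_0^{N/2}(V-\lambda)\geq0$. From \eqref{V}, \eqref{near} with $z=v$, and \eqref{harm}, we get
$$V(S/2)\geq\lambda,\qquad V(0)\geq\lambda(1+D/N).$$
Since $V$ is concave and $V(1)=0$, we also have $V(N/2)\geq\lambda\frac{2-N}{2-S}\geq\lambda(1-D/S)$. Concavity on $[0,S/2]$ and on $[S/2,N/2]$ now gives
$$\int_0^{N/2}(V-\lambda)\geq\frac{\lambda D}4\Big(\frac SN-\frac DS\Big)\geq\frac{\lambda D}4\Big(\frac58-\frac35\Big)\geq0.$$

\smallskip
\emph{Case 2: $M:=N/S>\frac85$.} Here we sample from $\nu$. Put
$$m=\frac{vN(Y_*-v)}{8Y_*(Y_*-v/2)}.$$
Then $Y_*m\leq\frac18vN$. Also $(Y_*+v)m\leq\frac5{36}vN$, because $Y_*^2-5Y_*v+9v^2\geq0$. By Lemma \ref{lem_weights}(iv) we have $\nu(0,v)>m$, so there is $z\in(0,v)$ with $\nu(z,v)=m$. Set
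$$\theta=\frac{\nu_{\sigma^2}(z,v)}m\in[0,1],\quad\Delta=1-\frac zv,\quad
A=\frac{zN_1(z)}{vS},\quad B=\frac{zN_2(z)}{vS}.$$
Lemma \ref{lem_weights}(iv) for $\sigma$ and $\sigma^2$, and Lemma \ref{lem_weights}(i) for $\sigma^1$ and $\sigma^2$, give
\begin{equation}\label{ABD}
\Delta\leq\frac5{18}\min\Big\{1,\frac{\theta M}{M-1}\Big\},\quad
A\geq1-\frac{(1-\theta)M}4,\quad B\geq M-1-\frac{\theta M}4.
\end{equation}
In particular, $z>v/2\geq\lambda$.

We claim that $V_z(0)\geq\lambda$. In \eqref{V}, the values $c>z$ give more than $\lambda$. For $c=\rho^2z$ with $0<\rho\leq1$, estimate \eqref{near} reduces the claim to
$$\Theta:=2(1-\Delta)\rho^2+A(1-\rho^2)+B(1-\rho)^2\geq1.$$
If $M\geq5$, then $A\geq0$ and $A+B\geq\frac34M$, so
$$\Theta\geq\tfrac{13}9\rho^2+\tfrac{15}4(1-\rho)^2\geq\tfrac{195}{187}>1.$$
Let $\frac85<M<5$, and substitute the bounds \eqref{ABD} into $\Theta$. The resulting function of $\theta$ is affine on $[0,1-1/M]$ and increasing on $[1-1/M,1]$. It therefore suffices to check two values of $\theta$. At $\theta=0$ this function equals
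$$1+\tfrac54M\rho^2-2(M-1)\rho+\big(\tfrac34M-1\big).$$
This is at least $1$, since the quadratic following the first term has discriminant $\frac14(M^2-12M+16)<0$. At $\theta=1-1/M$ the function is at least
$$\tfrac34+\tfrac{25}{36}\rho^2+\tfrac9{20}(1-\rho)^2\geq\tfrac34+\tfrac{225}{824}>1.$$
The claim follows.

Now take $r=L_z(0)$. The function $r-L_z(u)$ increases on $[0,1]$ from $0$ to $\psi_z(0)=w(z)$. Thus all cells of marks after $z$ lie in $\{s<r\}$, and the cell of the last mark before $z$, if there is one, covers the remaining width. By Chebyshev's inequality for two increasing functions and the claim,
$$\cK_\nu(r)\geq\int_z^{\bar v}Yw\,d\nu+\int_0^1(r-L_z)Z_z
\geq\int_z^{\bar v}Yw\,d\nu+\lambda\Big(r-\int_z^{\bar v}w\,d\nu\Big).$$
For $z<z'<v$ we have $z'>\lambda$, so \eqref{beta} gives
$$(Y(z')-\lambda)w(z')=\beta(z')+(z'-\lambda)w(z')\geq\beta_*+(v-\lambda)w_*\geq(Y_*-v/2)w_*.$$
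On $(v,\bar v)$ we have $Y-\lambda\geq(1-v/(2Y_*))Y$. Together with \eqref{far}, this yields
$$\cK_\nu(r)-\lambda r\geq\int_z^{\bar v}(Y-\lambda)w\,d\nu
\geq\Big(Y_*-\frac v2\Big)w_*m+\Big(1-\frac v{2Y_*}\Big)\frac{\beta_*N}4.$$
By the choice of $m$, the right hand side equals $\beta_*N/4$.
\end{proof}

\subsection{The estimate}

\begin{theorem}\label{thm_upper}
If \eqref{hyp} holds and $R_1(x,y)<\infty$, then $\pi_1(x)\pi_2(y)$ is bounded and $\Sigma_n(\pi_1(x)\pi_2(y))\leq4R_n(x,y)$ for all $n$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_simple} we may assume that $x$ and $y$ are simple and nonzero. Let $F$ be a projection of rank at most $n$, and define $\sigma$ as in Lemma \ref{lem_operator}. If $\sigma=0$, then $\pi_2(y)F=0$. Otherwise put $\nu=\nu_\sigma$, a measure of mass at most $|\sigma|\leq n$. We show that
\begin{equation}\label{proj}
\|\pi_1(p)\pi_2(y)F\|_2^2\leq4\cK_\nu(r)
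\end{equation}
for every projection $p\in\cA_1$ of trace $r\in(0,\infty)$.

Let $\lambda\geq0$ be the right derivative of $\cK_\nu$ at $r$. By concavity,
$$\cK_\nu(r)-\lambda r=\sup_{r'\geq0}(\cK_\nu(r')-\lambda r')\geq0.$$
If $\lambda\geq\frac12\bar vS_\sigma(\bar v)$, then Lemma \ref{lem_operator} with $v=\bar v$ bounds the left hand side of \eqref{proj} by $4\lambda r\leq4\cK_\nu(r)$. Otherwise, by continuity, $\lambda=\frac12vS_\sigma(v)$ for some $v<\bar v$. Then Lemma \ref{lem_operator} gives the bound $\beta(v)N_\sigma(v)+4\lambda r$, which is at most $4\cK_\nu(r)$ by \eqref{goal}. This proves \eqref{proj}.

Write $x^2=\sum_i\alpha_ip_i$ with $\alpha_i>0$ and nested projections $p_i$ of traces $r_i$. Then $\mu^2(x)=\sum_i\alpha_i\chi_{(0,r_i)}$, and
\begin{align*}
\|\pi_1(x)\pi_2(y)F\|_2^2&=\sum_i\alpha_i\|\pi_1(p_i)\pi_2(y)F\|_2^2\leq4\sum_i\alpha_i\cK_\nu(r_i)\\
&=4\,\bbE\iint_\Omega\mu^2(s,x)\mu^2(t,y)\,ds\,dt\leq4R_n(x,y),
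\end{align*}
because $\Omega$ consists of at most $n$ disjoint cells. Now apply \eqref{kyfan}.
\end{proof}

\section{The best constant in the classical setting}

Let $\cA_1=\cA_2=L_\infty(\bbR^d)$, with traces $\tau_1(f)=\int f$ and $\tau_2(g)=(2\pi)^{-d}\int g$. For $\pi_1(f)=M_f$ and $\pi_2(g)=g(-i\nabla)$, condition \eqref{hyp} holds with equality. The following proposition completes the proof of Theorem \ref{thm_main}.

\begin{proposition}
Let $f=g=|\cdot|^{-\alpha}$, where $0<\alpha<d/2$. For every $n$,
$$\lim_{\alpha\uparrow d/2}\frac{\Sigma_n(M_fg(-i\nabla))}{R_n(f,g)}=4.$$
\end{proposition}
\begin{proof}
Put $T=M_fg(-i\nabla)$, $\varepsilon=1-2\alpha/d$ and $c_d=2^{-d/2}/\Gamma(\frac d2+1)$. By Herbst's theorem \cite[Theorem 2.5]{Herbst},
$$\|T\|=2^{-\alpha}\,\frac{\Gamma(\frac{d-2\alpha}4)}{\Gamma(\frac{d+2\alpha}4)},$$
so $\varepsilon\|T\|\to2c_d$ as $\varepsilon\to0$. The operator $T$ commutes with the unitary dilations, which tend weakly to zero. Hence its essential norm equals its norm, and $\Sigma_n(T)=n\|T\|^2$. On the other hand,
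$$\mu^2(s,f)\mu^2(t,g)=\big(c_d^2/(st)\big)^{1-\varepsilon},$$
so $R_n(f,g)\leq nR_1(f,g)=n\varepsilon^{-2}c_d^{2-2\varepsilon}$. Thus the lower limit of the ratio is at least $4$. By Theorem \ref{thm_upper}, the ratio never exceeds $4$.
\end{proof}

\section{The converse estimate}

We turn to Theorem \ref{thm_converse}. The required representations are supplied by the next lemma.

\begin{lemma}\label{lem_rep}
Let $k_1,k_2,\dots$ be measurable functions on $(0,\infty)^2$, each supported in a cell, with $\sum_j|k_j|^2\leq1$. Let $K_j$ be the integral operator with kernel $k_j$. There are representations $\pi_1,\pi_2$ of $L_\infty(0,\infty)$ satisfying \eqref{hyp} such that
$$\mu(\pi_1(f)\pi_2(g))=\mu\Big(\bigoplus_jM_fK_jM_g\Big)\quad\text{whenever }R_1(f,g)<\infty.$$
\end{lemma}
\begin{proof}
Since $\|K_j\|_2\leq1$, the operator $K=\bigoplus_jK_j$ is a contraction on $\cG=\bigoplus_jL_2(0,\infty)$. Define isometries from $\cG$ to $\cH=\cG\oplus\cG$ by
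$$W_1\xi=(\xi,0),\qquad W_2\xi=(K\xi,(1-K^*K)^{1/2}\xi),$$
and put $\pi_i(f)=W_iM_fW_i^*$. Then $\pi_1(f)\pi_2(g)=W_1M_fKM_gW_2^*$. The square of its Hilbert--Schmidt norm is $\iint|f\otimes g|^2\sum_j|k_j|^2\leq\|f\|_2^2\|g\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
Let $d\omega=a^2(s)b^2(t)\,ds\,dt$.

(i). Given disjoint cells $Q_1,\dots,Q_n$, take $k_j=\chi_{Q_j}$ in Lemma \ref{lem_rep}. The operator $M_aK_jM_b$ has rank at most one and norm $\omega(Q_j)^{1/2}$. This gives the lower bound. The upper bound is Theorem \ref{thm_upper}.

(ii). By Lemma \ref{lem_rep}, it suffices to construct inductively functions $k_n\geq0$, each supported in a cell, such that
$$\sum_{j\leq n}k_j^2\leq1,\qquad\int k_n^2\,d\omega\leq2\gamma_n^2,\qquad\|M_aK_nM_b\|\geq\gamma_n.$$
If $\gamma_n=0$, take $k_n=0$. Otherwise put $h=1-\sum_{j<n}k_j^2$ and choose disjoint cells $Q_1,\dots,Q_n$ with $\sum_i\omega(Q_i)\geq5\sum_{j\leq n}\gamma_j^2$. Then
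$$\sum_{i=1}^n\int_{Q_i}(2h-1)\,d\omega\geq5\sum_{j\leq n}\gamma_j^2-4\sum_{j<n}\gamma_j^2\geq n\gamma_n^2.$$
So for one of these cells, say $Q=I\times J$, the number $m=\int_Qh\,d\omega$ satisfies $2m\geq\omega(Q)+\gamma_n^2$. In particular, $c:=\gamma_n\omega(Q)^{1/2}/m\leq1$. Set $k_n=ch\chi_Q$. Then $k_n^2\leq h$ and $\int k_n^2\,d\omega\leq c^2m\leq2\gamma_n^2$. Testing on $b\chi_J$ and $a\chi_I$ gives $\|M_aK_nM_b\|\geq cm\,\omega(Q)^{-1/2}=\gamma_n$.
\end{proof}

\begin{remark}\label{rem_unital}\rm
The same singular values arise from unital representations of $L_\infty(0,\infty)\oplus\ell_\infty$. Choose an orthonormal basis $\{e_i\}$ of $\cG$ consisting of bounded functions, each lying in one summand. Let $\pi_1$ act by multiplication on the first copy of $\cG$ and diagonally in this basis on the second. Put $\pi_2=W\pi_1(\cdot)W^*$, with the unitary
$$W=\begin{pmatrix}K&(1-KK^*)^{1/2}\\(1-K^*K)^{1/2}&-K^*\end{pmatrix}.$$
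Since $K_j$ and $K_j^*$ map $L_2$ into $L_\infty$, the off-diagonal entries of $W$ send each $e_i$ to a bounded function. Hence \eqref{hyp} holds once every atom of $\ell_\infty$ is given a sufficiently large trace.
\end{remark}

\section{The constant in the submajorisation}

Theorem \ref{thm_const} follows from a trace inequality, which we obtain by integrating the following estimate.

\begin{lemma}\label{lem_PQ}
If $T$ is a Hilbert--Schmidt operator and $P,Q$ are projections, then
$$\tr\big(P(TT^*-1)_+\big)-\tr\big(Q(T^*T-1)_+\big)\leq\|PT(1-Q)\|_2^2.$$
\end{lemma}
\begin{proof}
Let $M=\max\{|T|,1\}$ and $C=TM^{-1}$, so that $CC^*=\min\{TT^*,1\}$. The right hand side equals $\tr(PTT^*)-\tr(QT^*PT)$. The assertion is therefore equivalent to $\tr(QH)\leq\tr(C^*PC)$ for the trace class operator
$$H=T^*PT-(M^2-1)=1-M(1-C^*PC)M\leq1.$$
Suppose that $0<c\leq1$ and $\langle H\xi,\xi\rangle\geq c\|\xi\|^2$. Then $\eta=M\xi$ satisfies
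$$\langle(1-C^*PC)\eta,\eta\rangle\leq(1-c)\|\xi\|^2\leq(1-c)\|\eta\|^2.$$
Since $M$ is invertible, the min-max principle shows that each positive eigenvalue of $H$ is at most the corresponding eigenvalue of $C^*PC$. Hence $\tr(QH)\leq\tr H_+\leq\tr(C^*PC)$.
\end{proof}

Let $\Phi(u)=u-1-\log u$ for $u\geq1$, and $\Phi(u)=0$ for $u\leq1$.

\begin{proposition}\label{prop_trace}
If \eqref{hyp} holds and $x,y$ are simple, then
$$\tr\Phi\big(|\pi_1(x)\pi_2(y)|^2\big)\leq\int_0^\infty\big(\mu^2(t,x\otimes y)-1\big)_+\,dt.$$
\end{proposition}
\begin{proof}
Write $x=\sum_ia_ip_i$ and $y=\sum_jb_jq_j$ as in the definition of simple operators. Put $P_i=\pi_1(p_i)$, $Q_j=\pi_2(q_j)$ and
$$T_s=\sum_{i,j}(a_ib_j)^sP_iQ_j,\qquad P^c=\sum_{\log a_i>c}P_i,\qquad Q^c=\sum_{-\log b_j>c}Q_j.$$
Then $T_0$ is a contraction, $T_1=\pi_1(x)\pi_2(y)$, and
$$\frac{dT_s}{ds}=\int_{\bbR}(P^cT_s-T_sQ^c)\,dc.$$
The path $T_s^*T_s$ is smooth in the trace norm, and $\Phi$ is convex with Lipschitz derivative satisfying $u\Phi'(u)=(u-1)_+$. Differentiating under the trace and using Lemma \ref{lem_PQ}, we get
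\begin{align*}
\frac d{ds}\tr\Phi(T_s^*T_s)
&=2\int_{\bbR}\Big(\tr\big(P^c(T_sT_s^*-1)_+\big)-\tr\big(Q^c(T_s^*T_s-1)_+\big)\Big)dc\\
&\leq2\int_{\bbR}\|P^cT_s(1-Q^c)\|_2^2\,dc
=2\sum_{i,j}\big(\log(a_ib_j)\big)_+(a_ib_j)^{2s}\|P_iQ_j\|_2^2.
\end{align*}
Integration over $0\leq s\leq1$ gives $\tr\Phi(T_1^*T_1)\leq\sum_{i,j}(a_i^2b_j^2-1)_+\|P_iQ_j\|_2^2$. By \eqref{hyp}, $\|P_iQ_j\|_2^2\leq\tau_1(p_i)\tau_2(q_j)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_const}]
By Lemma \ref{lem_simple} we may assume that $x$ and $y$ are simple. Since $\log u\leq u/e$, we have $\Phi(u)\geq(1-1/e)u-1$ for all $u\geq0$. Proposition \ref{prop_trace}, applied to $c^{-1/2}x$ and $y$, therefore gives
$$\Big(1-\frac1e\Big)\Sigma_n(\pi_1(x)\pi_2(y))\leq nc+\int_0^\infty\big(\mu^2(t,x\otimes y)-c\big)_+\,dt,\qquad c>0.$$
By \eqref{top}, the infimum of the right hand side is $\int_0^n\mu^2(x\otimes y)$.
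\end{proof}

\begin{remark}\label{rem_43}\rm
The constant in Theorem \ref{thm_const} cannot be less than $4/3$. Let $\cA_1=\cA_2=\mathbb C^2$, with atoms of traces $\varepsilon$ and $1/\varepsilon$. Let $\pi_1$ be the diagonal representation on $\mathbb C^2$ and $\pi_2=W\pi_1(\cdot)W^*$, where
$$W=\begin{pmatrix}\varepsilon&\sqrt{1-\varepsilon^2}\\\sqrt{1-\varepsilon^2}&-\varepsilon\end{pmatrix}.$$
Then \eqref{hyp} holds. Take $x=y=(h,1/h)$ with $h^2=1/(\sqrt2\,\varepsilon)$. As $\varepsilon\to0$, the matrix $\pi_1(x)\pi_2(y)W$ tends to $\left(\begin{smallmatrix}2^{-1/2}&1\\1&0\end{smallmatrix}\right)$, whose squared norm is $2$, while $\int_0^1\mu^2(x\otimes y)\to3/2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} J. J. Benedetto, H. P. Heinig, \emph{Weighted Fourier inequalities: new proofs and generalizations}, J. Fourier Anal. Appl. \textbf{9} (2003), 1--37.

\bibitem{CR} T. Carvalho Corso, T. Ried, \emph{On a variational problem related to the Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities}, arXiv:2403.04347.

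\bibitem{Cwikel} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. \textbf{106} (1977), 93--100.

\bibitem{FK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{Fefferman} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. \textbf{9} (1983), 129--206.

\bibitem{Frank} R. L. Frank, \emph{Cwikel's theorem and the CLR inequality}, J. Spectr. Theory \textbf{4} (2014), 1--21.

\bibitem{Heinig} H. P. Heinig, \emph{Weighted norm inequalities for classes of operators}, Indiana Univ. Math. J. \textbf{33} (1984), 573--582.

\bibitem{Herbst} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{HKRV} D. Hundertmark, P. Kunstmann, T. Ried, S. Vugalter, \emph{Cwikel's bound reloaded}, Invent. Math. \textbf{231} (2023), 111--167.

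\bibitem{JT} M. Jodeit, A. Torchinsky, \emph{Inequalities for Fourier transforms}, Studia Math. \textbf{37} (1971), 245--276.

\bibitem{JS} W. B. Jurkat, G. Sampson, \emph{On rearrangement and weight inequalities for the Fourier transform}, Indiana Univ. Math. J. \textbf{33} (1984), 257--270.

\bibitem{LSZ} G. Levitina, F. Sukochev, D. Zanin, \emph{Cwikel estimates revisited}, arXiv:1703.04254.

\bibitem{LZ} S. Liu, X. Zhang, \emph{Cwikel estimates and Weyl's laws for $L\log L$ potentials on quantum tori}, arXiv:2610.20373.

\bibitem{Madow} W. G. Madow, \emph{On the theory of systematic sampling, II}, Ann. Math. Statist. \textbf{20} (1949), 333--354.

\bibitem{M72} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{M83} B. Muckenhoupt, \emph{Weighted norm inequalities for the Fourier transform}, Trans. Amer. Math. Soc. \textbf{276} (1983), 729--742.

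\bibitem{Rumin} M. Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. \textbf{160} (2011), 567--597.

\bibitem{ST} M. Saucedo, S. Tikhonov, \emph{The Fourier transform is an extremizer of a class of bounded operators}, arXiv:2501.17505.

\bibitem{Weidl} T. Weidl, \emph{Another look at Cwikel's inequality}, Amer. Math. Soc. Transl. Ser. 2 \textbf{189} (1999), 247--254.

\end{thebibliography}

\end{document}
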